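\documentclass[aps,prd,twocolumn,reprint]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm,bm}
\usepackage{mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Prob}{Pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The Cost of Distance in Reeh--Schlieder State Preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An operation confined to a causal diamond of radius $R$ can prepare, from the vacuum, a state placed at any distance $L$. We determine what this costs when $L$ is large. In every local quantum field theory with the Reeh--Schlieder property, the best success probability at fixed fidelity for a target of energy close to $E$ lies between $\exp(-\pi EL^2/R)$ and $\exp(-\pi EL^2/2R)$, to leading order in the exponent. Both constants are optimal. We obtain the exact exponent for the states of a lightest particle, in any dimension and with any interaction, and for all states of a conformal theory.

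Earlier model-independent obstructions give an exponent linear in $L$. The improvement comes from a modular inequality that is quadratic in the boost energy and does not require the modular Hamiltonian of the diamond. The matching upper bound on the cost follows from the spectrum condition and convex duality.
\end{abstract}

\maketitle

\section{Introduction}

Consider the causal diamond $\cD_R=\{|x^0|+|\bm x|<R\}$ in $(d+1)$-dimensional Minkowski space, $d\ge1$, with local algebra $\cA(\cD_R)$~\cite{haag}. By the Reeh--Schlieder theorem~\cite{rs}, the vectors $A\Omega$ with $A\in\cA(\cD_R)$ are dense in the vacuum Hilbert space. In particular they approximate the translate
\begin{equation}
\xi_L=e^{-iLP_1}\xi
\end{equation}
of any unit vector $\xi$, however large the distance $L$.

The norm of $A$ has to grow with $L$, and the probability of realizing $A$ as a measurement outcome has to fall. In a massive theory the decay of vacuum correlations gives a cost exponential in $L$~\cite{hs,verch}. Blanco-Romero and Almenares Mendoza~\cite{source} recently expressed the obstruction through the modular operator $\Delta=e^{-K_{\mathcal O}}$ of the region. For $\|A\Omega\|=1$ their bound reads
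\begin{equation}
\|A\|\ge\|\Delta^{1/2}A\Omega\|\ge e^{-\langle K_{\mathcal O}\rangle/2}.
\label{eq:old}
\end{equation}
They evaluate it for wedges, and for diamonds in conformal theories. For a diamond in a general theory $K_{\mathcal O}$ is unknown, and passing to a larger wedge again gives an exponent linear in $L$. The bound also concerns the exact vector $A\Omega$, and it does not say what cost is sufficient.

The known protocol is far more expensive. For the free scalar field, Ber, Kenneth, and Reznik~\cite{bkr} estimated that their scheme succeeds with a probability whose exponent is quadratic in $L$.

Here we show that the optimal exponent is quadratic in every theory. If the energy of $\xi$ lies in $[E_1,E_2]$, the best success probability $p_L$ at any fixed fidelity in $(0,1)$ satisfies
\begin{equation}
\frac{\pi E_1}{2R}-o(1)\le\frac{-\log p_L}{L^2}\le\frac{\pi E_2}{R}+o(1).
\label{eq:summary}
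\end{equation}
Theorem~\ref{thm:main} is a finer statement, valid for all $\xi$, whose two sides coincide on the states of a lightest particle. Slow massive particles approach the left constant in Eq.~\eqref{eq:summary}, and conformal theories attain the right one.

\section{The quadratic modular bound}

We make three assumptions.
\begin{enumerate}
\item The von Neumann algebras $\cA(\mathcal O)$ increase with $\mathcal O$ and commute at spacelike separation.
\item They are covariant under translations $U(x)=e^{i(x^0H-\bm x\cdot\bm P)}$ with spectrum in the closed forward cone. The invariant vectors are the multiples of the unit vector $\Omega$.
\item $\Omega$ is cyclic for $\cA(\mathcal O)$ for every nonempty open $\mathcal O$.
\end{enumerate}
The algebra of an unbounded region is generated by those of its bounded subregions. The assumptions read the same in all inertial frames, although Lorentz symmetry is not among them.

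Let $J$ and $\Delta_W=e^{-2\pi K}$ be the modular conjugation and modular operator of $(\cA(W),\Omega)$ for the wedge $W=\{x^1>|x^0|\}$. Borchers' theorem~\cite{borchers} states that $JU(x)J=U(-x)$ for $x$ in the $(x^0,x^1)$ plane, and that
\begin{equation}
e^{-isK}(H\pm P_1)e^{isK}=e^{\pm s}(H\pm P_1).
\label{eq:borchers}
\end{equation}
In a Wightman theory $K$ is the boost generator~\cite{bw}.

For a function $f(E,p)$ on the cone $E\ge|p|$, let $f(s)$ be its value at the boosted point $E(s)\pm p(s)=e^{\pm s}(E\pm p)$. We use the same letter for the operator $f(H,P_1)$, so that $f(s)=e^{-isK}fe^{isK}$. Put $\nu=(E^2-p^2)^{1/2}$ and
\begin{equation}
\begin{split}
y&=\tfrac12\big(\sqrt{E+p}-\sqrt{E-p}\big),\\
w&=\tfrac12\big(\sqrt{E+p}+\sqrt{E-p}\big).
\end{split}
\end{equation}
Then $2y^2=E-\nu$, $2w^2=E+\nu$, and $2yw=p$. Given $\kappa>0$, set $\chi=\arsinh(y/\sqrt\kappa)$ and define the real phase
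\begin{equation}
g=\begin{cases}
R\kappa\,(\sinh2\chi+2\chi),&\nu<\kappa,\\
Rp+R\kappa\artanh(p/E),&\nu\ge\kappa.
\end{cases}
\label{eq:g}
\end{equation}
Its derivative $G=\partial_sg(s)|_{s=0}$ is
\begin{equation}
G=\begin{cases}
R\sqrt{(E+\nu)(E-\nu+2\kappa)},&\nu<\kappa,\\
R(E+\kappa),&\nu\ge\kappa.
\end{cases}
\label{eq:G}
\end{equation}
The following bound holds for the slab $\cS_R=\{|x^0|+|x^1|<R\}$, which contains $\cD_R$.

\begin{proposition}[Two-wedge bound]
\label{prop:twowedge}
Let $A\in\cA(\cS_R)$, $\psi=A\Omega$, and $\kappa>0$. For either sign, $e^{\pm ig}\psi$ lies in the domain of $e^{\pm\pi K}$, and
\begin{equation}
\|e^{\pm\pi K}e^{\pm ig}\psi\|^2\le\|\psi\|^2+2e^{-2\pi R\kappa}\|A^*\Omega\|^2.
\label{eq:twowedge}
\end{equation}
\end{proposition}

\begin{proof}
Translation by $R$ along $x^1$ moves $A$ into $\cA(W)$, and translation by $-R$ moves it into the commutant. With $\tilde\psi=JA^*\Omega$, the Tomita relations of these two algebras give
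\begin{equation}
e^{\pm\pi K}e^{\pm iRP_1}\psi=e^{\mp iRP_1}\tilde\psi.
\label{eq:tomita}
\end{equation}
We use only Eqs.~\eqref{eq:borchers} and \eqref{eq:tomita}. They are invariant under $(K,P_1)\to(-K,-P_1)$, and $g$ is odd in $p$. It is therefore enough to treat the upper sign.

Fix $(E,p)$. We claim that $g(s)$ extends to a continuous function $g(z)$ on the strip $0\le\im z\le\pi$, analytic inside, such that
\begin{equation}
\Phi(z)=e^{i[g(z)-Rp(z)]}\quad\text{obeys}\quad|\Phi(z)|\le e^{4R\kappa},
\label{eq:Phi}
\end{equation}
and such that $b=e^{ig(i\pi)}$ satisfies
\begin{equation}
b>0\qquad\text{or}\qquad|b|=e^{-\pi R\kappa}.
\label{eq:dichotomy}
\end{equation}
For $E=0$ we have $g=0$. For $\nu\ge\kappa$ we have $g(z)-Rp(z)=R\kappa[z+\artanh(p/E)]$. In both cases the claim is immediate.

Let then $E>0$ and $\nu<\kappa$. For $z=s+i\varphi$,
\begin{equation}
\begin{split}
y(z)&=y(s)\cos\tfrac\varphi2+iw(s)\sin\tfrac\varphi2,\\
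w(z)&=w(s)\cos\tfrac\varphi2+iy(s)\sin\tfrac\varphi2.
\end{split}
\end{equation}
Thus $\im y(z)\ge0$. Since $w^2-y^2=\nu<\kappa$, the point $y(z)$ meets the cut $i[\sqrt\kappa,\infty)$ only if $\varphi=\pi$ and $y(s)\ne0$, and then it arrives from one side. The principal branch of $\arsinh$ therefore extends $\chi$, and hence $g$, to the closed strip, with $0\le\im\chi\le\pi/2$.

At $z=i\pi$ we have $y(i\pi)=iw$. If $w\le\sqrt\kappa$, then $\chi(i\pi)$ and $g(i\pi)$ are imaginary, so $b>0$. Otherwise $\im\chi(i\pi)=\pi/2$, so $\sinh2\chi(i\pi)$ is real and $\im g(i\pi)=\pi R\kappa$. This proves Eq.~\eqref{eq:dichotomy}.

For Eq.~\eqref{eq:Phi}, work in the open strip and put $\hat w=\sqrt\kappa\cosh\chi$. Then
\begin{equation}
g-Rp=2R\kappa\chi+2Ry(\hat w-w).
\end{equation}
Both $w$ and $\hat w$ have positive real part, and $\hat w^2-w^2=\kappa-\nu$ is real, so they lie in the same closed quadrant. Hence $|w|$ and $|\hat w-w|$ are at most $|\hat w+w|$. It follows that $|w||\hat w-w|\le\kappa$ and $|\hat w-w|\le\sqrt\kappa$. As $|y|\le|w|+\sqrt\kappa$, we get $|y(\hat w-w)|\le2\kappa$. Together with $\im\chi\ge0$ this proves the claim.

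By dominated convergence, $\Phi(z)$ defines a bounded, strongly continuous operator function on the strip, analytic inside. If $u$ is in the domain of $e^{\pi K}$ and $j=1,2$, then $\Phi(z)^je^{-izK}u$ is a bounded analytic continuation of $e^{-isK}\Phi(0)^ju$. So $\Phi(0)^ju$ is in the same domain, and
\begin{equation}
e^{\pi K}\Phi(0)^ju=\Phi(i\pi)^je^{\pi K}u.
\end{equation}
Take $u=e^{iRP_1}\psi$ and note that $\Phi(i\pi)=be^{iRP_1}$. This gives
\begin{align}
e^{\pi K}e^{ig}\psi&=b\tilde\psi,\label{eq:j1}\\
e^{\pi K}e^{2ig}e^{-iRP_1}\psi&=b^2e^{iRP_1}\tilde\psi.\label{eq:j2}
\end{align}
Now take the inner product of Eq.~\eqref{eq:j2} with the lower-sign case of Eq.~\eqref{eq:tomita}. The factors $e^{\pm\pi K}$ cancel, leaving
\begin{equation}
\langle\psi,e^{2ig}\psi\rangle=\langle\tilde\psi,b^2\tilde\psi\rangle.
\label{eq:pairing}
\end{equation}
By Eq.~\eqref{eq:dichotomy}, $|b|^2\le\re(b^2)+2e^{-2\pi R\kappa}$. Therefore $\|b\tilde\psi\|^2\le\|\psi\|^2+2e^{-2\pi R\kappa}\|\tilde\psi\|^2$, and Eq.~\eqref{eq:j1} completes the proof.
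\end{proof}

Analytic multipliers of wedge-localized vectors are a tool of Longo and Witten~\cite{lw}. The step from Eq.~\eqref{eq:pairing} to a norm bound is modeled on the classical proof of the Fej\'er--Riesz inequality~\cite{duren}. Two opposite wedges and Borchers' theorem also underlie Longo's Bekenstein-type bound~\cite{longo}, which limits the modular energy of a diamond by a multiple of $RH$.

The benefit of the phase \eqref{eq:g} is that $G$ grows only as $\sqrt\kappa$, while the weight of $\|A^*\Omega\|$ falls exponentially in $\kappa$. Jensen's inequality, used as in Ref.~\cite{source}, turns this into a quadratic estimate.

\begin{corollary}[Quadratic modular bound]
\label{cor:quadratic}
Let $A\in\cA(\cS_R)$. Suppose that $A\Omega\notin\mathbb C\Omega$ is a unit vector in the domains of $H$ and $K$. With expectations taken in $A\Omega$ and $c_0=(\log3)/2\pi$,
\begin{equation}
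\log\|A\|\ge\frac{\pi}{2R}\,\frac{(|\langle K\rangle|-c_0)_+^2}{\langle H+\nu\rangle}-\frac{\pi R}{2}\langle H\rangle.
\label{eq:quadratic}
\end{equation}
Here $\nu=(H^2-P_1^2)^{1/2}\le H$ and $x_+=\max(x,0)$.
\end{corollary}

\begin{proof}
Take any $\kappa$ with $\pi R\kappa>\log\|A\|$. The right side of Eq.~\eqref{eq:twowedge} is then at most $3$. Since $G(s)\le R(e^{|s|}E+\kappa)$, the identity $e^{-isK}e^{\pm ig}\psi=e^{\pm ig(s)}e^{-isK}\psi$ can be differentiated at $s=0$. It shows that the mean of $\pm K$ in $e^{\pm ig}\psi$ is $\pm\langle K\rangle-\langle G\rangle$. Jensen's inequality gives
\begin{equation}
|\langle K\rangle|\le\langle G\rangle+c_0.
\end{equation}
In both cases of Eq.~\eqref{eq:G}, $G^2\le R^2(E+\nu)(E+2\kappa)$. By Cauchy--Schwarz, $\langle G\rangle^2\le R^2\langle H+\nu\rangle(\langle H\rangle+2\kappa)$. Solve for $\kappa$ and let $\pi R\kappa\downarrow\log\|A\|$.
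\end{proof}

For comparison, Eq.~\eqref{eq:old} applied to the wedges that bound the slab gives $\log\|A\|\ge\pi(|\langle K\rangle|-R\langle H\rangle)$. A state of energy $E$ at distance $L$ has $\langle K\rangle\simeq LE$. The wedge exponent is then about $\pi EL$, whereas Eq.~\eqref{eq:quadratic} gives at least about $\pi EL^2/4R$.

\section{The cost of distance}

We now allow an approximation error. For an energy $\cE>0$, define the norm budget and the least error it permits,
\begin{align}
\Gamma_L(\cE)&=\exp\!\big(\pi\cE L^2/2R\big),\\
\delta_L(\cE)&=\inf_{\substack{A\in\cA(\cD_R)\\ \|A\|\le\Gamma_L(\cE)}}\|A\Omega-\xi_L\|.
\end{align}

The answer involves one function of momentum. For $\mu\ge0$, $E>0$, and $E^2\ge\bm p^2+\mu^2$, let
\begin{equation}
h_\mu(E,\bm p)=\inf_{0\le c<1}\frac{E^2-c^2(p_1^2+\mu^2)}{(1-c^2)(E+c\mu)}.
\label{eq:h}
\end{equation}
Let $M=(H^2-\bm P^2)^{1/2}$ be the mass operator, and let $m\ge0$ be the bottom of its spectrum on $\Omega^\perp$. We write $h_M$ and $h_m$ for the functions of $(H,\bm P)$ obtained with $\mu=M$ and $\mu=m$, both set to zero on $\Omega$. The quotient in Eq.~\eqref{eq:h} is nonincreasing in $\mu$, equals $E$ at $c=0$, and is at least $E^2/(E+\mu)$. Hence
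\begin{equation}
\tfrac12H\le h_M\le h_m\le H.
\label{eq:sandwich}
\end{equation}
Spectral projections are written $\one(\cdot)$, and $\Prob_\xi[\,\cdot\,]=\|\one(\cdot)\xi\|^2$.

\begin{theorem}[Cost of distance]
\label{thm:main}
For every unit vector $\xi$ and every $\cE>0$,
\begin{align}
\liminf_{L\to\infty}\delta_L(\cE)^2&\ge\Prob_\xi[h_M>\cE],\label{eq:lower}\\
\limsup_{L\to\infty}\delta_L(\cE)^2&\le\Prob_\xi[h_m\ge\cE].\label{eq:upper}
\end{align}
\end{theorem}

The budget thus acts as a filter in momentum space. It is enough for the whole component of the target with $h_m<\cE$, and for none of the component with $h_M>\cE$. We prove the two inequalities in turn.

\subsection{Necessity}

\begin{proposition}[Reachable momenta]
\label{prop:reach}
Let $L\to\infty$ along a sequence. Let $A_L\in\cA(\cD_R)$ satisfy $\|A_L\Omega\|\le C$ and $\|A_L^*\Omega\|\le C\,\Gamma_L(\cE)$. If $\zeta_L=e^{iLP_1}A_L\Omega$ converges weakly to $\zeta$, then $\one(h_M>\cE)\zeta=0$.
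\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:twowedge} in a moving frame and then optimize the frame. Choose a unit vector $\bm n$ and a velocity $\bm v\perp\bm n$ with $|\bm v|<1$, and let $\gamma=(1-\bm v^2)^{-1/2}$. Use inertial coordinates with $x'^0=\gamma(x^0-\bm v\cdot\bm x)$ and $x'^1=\bm n\cdot\bm x$. The corresponding generators are
\begin{equation}
H'=\gamma(H-\bm v\cdot\bm P),\qquad P'=\bm n\cdot\bm P.
\end{equation}
Since $|\gamma\bm v\pm\bm n|=\gamma$, the diamond lies in the slab $|x'^0|+|x'^1|<\gamma R$. Let $K'$, $\nu'$, and $g'$ refer to this frame, with $R$ replaced by $\gamma R$ and with $\kappa=\cE L^2/2\gamma R^2$. Then $e^{\pi\gamma R\kappa}=\Gamma_L(\cE)$.

The translation $e^{-iLP_1}$ is the product of $e^{-iL(\gamma v_1H'+n_1P')}$ and a translation along the edge of the wedge. The latter preserves the wedge algebra and $\Omega$, so it commutes with $K'$. For either sign, put
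\begin{equation}
\begin{split}
\phi_L&=\pm g'-L(\gamma v_1H'+n_1P'),\\
Z_L&=\pm L^{-1}e^{-i\phi_L}K'e^{i\phi_L}.
\end{split}
\end{equation}
Proposition~\ref{prop:twowedge} gives $\|e^{\pi LZ_L}\zeta_L\|\le\sqrt3\,C$. Moreover,
\begin{equation}
e^{-isZ_L}=e^{i[\phi_L(\pm s/L)-\phi_L(0)]}\,e^{\mp isK'/L}.
\end{equation}
By Eq.~\eqref{eq:G}, the bracket converges at each momentum to $-sZ$, where
\begin{equation}
Z=\pm(n_1H'+\gamma v_1P')-\sqrt{\gamma\cE(H'+\nu')}.
\end{equation}
Hence $e^{-isZ_L}\to e^{-isZ}$ strongly, and so $f(Z_L)\to f(Z)$ strongly for bounded continuous $f$ (Ref.~\cite{reedsimon}, Theorems VIII.20 and VIII.21). If $f$ is supported in $[\epsilon,\infty)$ with $\epsilon>0$, then
\begin{equation}
\|f(Z_L)\zeta_L\|\le\sqrt3\,C\|f\|_\infty e^{-\pi L\epsilon}\to0.
\label{eq:limit}
\end{equation}
The weak limit $f(Z)\zeta$ vanishes, so $\one(Z>0)\zeta=0$. Every point $(E,\bm p)$ in the support of the spectral measure of $\zeta$ therefore satisfies
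\begin{equation}
(n_1E'+\gamma v_1p')^2\le\gamma\cE(E'+\nu')
\label{eq:constraint}
\end{equation}
for all admissible $\bm n$ and $\bm v$.

Fix such a point with $E>0$, and let $k=|\bm p|$ and $\mu=(E^2-k^2)^{1/2}$. We must show $h_\mu\le\cE$. If $\bm p$ is a multiple of the unit vector $\bm e_1$, then $h_\mu=E^2/(E+\mu)$, and Eq.~\eqref{eq:constraint} with $\bm n=\bm e_1$, $\bm v=0$ is the claim. This covers $d=1$.

Otherwise, choose axes in the plane of $\bm p$ and $\bm e_1$ such that $\bm p=(k,0)$ and one of $\pm\bm e_1$ equals $(X,Y)$, with $X\ge0$ and $Y>0$. The quotient in Eq.~\eqref{eq:h} is $\alpha X^2+\beta Y^2$, where
\begin{equation}
\alpha=\frac{E^2}{E+c\mu},\qquad\beta=\frac{E-c\mu}{1-c^2}.
\end{equation}
Let $\sigma_0=(\mu-E)/k\in[-1,0)$ and $\sigma\in(\sigma_0,1]$. In Eq.~\eqref{eq:constraint}, use $\nu'\le E'$ and divide by $\gamma^2$. Take $\bm n=(\sqrt{1-\sigma^2},\sigma)$ and let $\bm v\to(-\sigma,\sqrt{1-\sigma^2})$. The result is
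\begin{equation}
(\ell_1X+\ell_2Y)^2\le2\cE D,
\label{eq:null}
\end{equation}
with $\ell_1=E\sqrt{1-\sigma^2}$, $\ell_2=E\sigma+k$, and $D=E+k\sigma>\mu$.

Now choose $c=\mu/D$. Direct expansion gives
\begin{equation}
\begin{gathered}
D^2-\ell_2^2=\mu^2(1-\sigma^2),\qquad ED-\mu^2=k\ell_2,\\
D^2-\mu^2=k(\sigma D+\ell_2).
\end{gathered}
\end{equation}
Thus $\ell_1^2/\alpha=(1-\sigma^2)E+D-\ell_2^2/D$ and $\ell_2/\beta=\sigma+\ell_2/D$, so that
\begin{equation}
\ell_1^2/\alpha+\ell_2^2/\beta=2D.
\end{equation}
The vector $(\ell_1/\alpha,\ell_2/\beta)$ has slope
\begin{equation}
\frac{\sigma-\sigma_0}{\sqrt{1-\sigma^2}}\;\frac{(1+c)E}{E+c\mu},
\end{equation}
which passes continuously from $0$ to $\infty$ as $\sigma$ runs over $(\sigma_0,1]$. For some $\sigma$ this vector is parallel to $(X,Y)$. The equality case of Cauchy--Schwarz then gives
\begin{equation}
(\ell_1X+\ell_2Y)^2=2D(\alpha X^2+\beta Y^2)\ge2Dh_\mu.
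\end{equation}
Comparison with Eq.~\eqref{eq:null} yields $h_\mu\le\cE$.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:lower}]
Along a sequence realizing the lower limit, choose $A_L$ within the budget whose error is $\delta_L+o(1)$. Since $\delta_L\le1$, the vectors $\zeta_L$ are bounded, and a subsequence has a weak limit $\zeta$. Weak lower semicontinuity of the norm and Proposition~\ref{prop:reach} give $\liminf\delta_L\ge\|\zeta-\xi\|\ge\|\one(h_M>\cE)\xi\|$.
\end{proof}

\subsection{Sufficiency}

The usual proof of the Reeh--Schlieder theorem continues a vanishing matrix element analytically. We continue a small one and keep track of its size. The passage from such an estimate to a cost bound is the duality used for approximate control of waves~\cite{robbiano,ll}.

\begin{proof}[Proof of Eq.~\eqref{eq:upper}]
Pass to a sequence along which $\delta_L$ tends to its upper limit $\delta$. We may assume $\delta>0$. The closure $\mathcal C_L$ of $\{A\Omega:A\in\cA(\cD_R),\ \|A\|\le\Gamma_L\}$ is convex and invariant under phases. Let $\eta_L$ be the unit vector pointing to $\xi_L$ from the nearest point of $\mathcal C_L$. Then
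\begin{equation}
1\ge\re\langle\eta_L,\xi_L\rangle=\delta_L+\sup_{\psi\in\mathcal C_L}|\langle\eta_L,\psi\rangle|,
\end{equation}
and in particular
\begin{equation}
|\langle\eta_L,A\Omega\rangle|\le\|A\|/\Gamma_L,\qquad A\in\cA(\cD_R).
\label{eq:small}
\end{equation}
Along a subsequence, $e^{iLP_1}\eta_L$ has a weak limit $\eta$. It satisfies $\|\eta\|\le1$, $\re\langle\eta,\xi\rangle\ge\delta$, and $\eta\perp\Omega$. It remains to prove $\one(h_m<\cE)\eta=0$, for then $\delta\le\|\one(h_m\ge\cE)\xi\|$.

Fix $c\in[0,1)$, $t\in(-1,1)$, and $r\in(0,R)$. Let $\vartheta=\arctan t$ and $\varrho=\arccos(c\cos\vartheta)$, so that $\varrho\pm\vartheta\in(0,\pi)$. Define
\begin{equation}
\begin{gathered}
v_\pm=\sin(\varrho\pm\vartheta),\qquad r_\pm=\frac{r\,v_\mp}{v_++v_-},\\
Q_\pm=H\pm v_\pm P_1-m\cos(\varrho\pm\vartheta).
\end{gathered}
\end{equation}
On $\Omega^\perp$ we have $H\ge(P_1^2+m^2)^{1/2}$, so $Q_\pm\ge0$ there. For real $z_\pm$, the unitary $e^{i(z_+Q_++z_-Q_-)}$ is, up to a phase, the translation by
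\begin{equation}
x^0=z_++z_-,\qquad x^1=v_-z_--v_+z_+.
\end{equation}
If $|z_\pm|\le r_\pm$, then $|x^0|+|x^1|\le r$, because $r_++r_-=r$ and $r_+v_+=r_-v_-$. The values $z_\pm^0=\mp L/(v_++v_-)$ give the translation $e^{-iLP_1}$.

For large $L$ there are real $\omega_\pm$ with $r_\pm\coth\omega_\pm=z_\pm^0$. The functions
\begin{equation}
z_\pm(\omega)=r_\pm\coth(\omega_\pm-\omega)
\end{equation}
map the strip $0<\im\omega<\pi/2$ into the upper half plane, and its top edge into $(-r_\pm,r_\pm)$. Take $B\in\cA(\cD_{R-r})$ with $B\Omega\perp\Omega$, and set
\begin{equation}
f_L(\omega)=\big\langle\eta_L,e^{i[z_+(\omega)Q_++z_-(\omega)Q_-]}B\Omega\big\rangle.
\end{equation}
This function is analytic in the strip, continuous up to the top edge, and bounded by $\|B\|$. On the top edge the translate of $B$ belongs to $\cA(\cD_R)$, so Eq.~\eqref{eq:small} bounds $|f_L|$ by $\|B\|/\Gamma_L$. The three-lines theorem on $\epsilon\le\im\omega\le\pi/2$, with $\epsilon\downarrow0$, gives
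\begin{equation}
|f_L(\omega)|\le\|B\|\,e^{-\cE L^2\im\omega/R}.
\label{eq:threelines}
\end{equation}

Put $\omega=ir\tau/L^2$ with $\tau$ fixed and $\re\tau>0$. The addition formula for $\coth$ shows that
\begin{equation}
\begin{split}
z_\pm(\omega)-z_\pm^0&=\frac{[(z_\pm^0)^2-r_\pm^2]\tanh\omega}{r_\pm-z_\pm^0\tanh\omega}\\
&\longrightarrow\frac{ir\tau}{(v_++v_-)^2\,r_\pm}.
\end{split}
\end{equation}
The semigroups generated by $Q_\pm$ are strongly continuous, so the limit of Eq.~\eqref{eq:threelines} is
\begin{equation}
|\langle\eta,e^{-\tau T}B\Omega\rangle|\le\|B\|\,e^{-(r\cE/R)\re\tau},
\label{eq:laplace}
\end{equation}
where, on $\Omega^\perp$,
\begin{equation}
\begin{split}
T&=\frac{v_+Q_++v_-Q_-}{v_+v_-(v_++v_-)}\\
&=\frac{(1+t^2)H+2ctP_1-cm(1-t^2)}{1-c^2}.
\end{split}
\label{eq:T}
\end{equation}
The second line uses $v_+v_-=(1-c^2)\cos^2\vartheta$, $v_+-v_-=c\sin2\vartheta$, and $\sum_\pm v_\pm\cos(\varrho\pm\vartheta)=(v_++v_-)\,c\cos2\vartheta$.

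Equation~\eqref{eq:laplace} bounds the Laplace transform of the finite measure $\langle\eta,\one(T\in d\lambda)B\Omega\rangle$ on the whole right half plane. This forces the measure to vanish on $\lambda<r\cE/R$. To see it, pair the measure with a smooth function of compact support in that range, and move the Laplace inversion contour to $\re\tau\to\infty$. The vectors $B\Omega$ are dense in $\Omega^\perp$ by the third assumption, so $\one(T<r\cE/R)\eta=0$. Letting $r\uparrow R$ gives $\one(T<\cE)\eta=0$.

At fixed momentum, the minimum of Eq.~\eqref{eq:T} over $t$ occurs at $t=-cp_1/(E+cm)\in(-1,1)$. It equals the quotient in Eq.~\eqref{eq:h} with $\mu=m$. Thus $\{h_m<\cE\}$ is, on $\Omega^\perp$, the union of the sets $\{T<\cE\}$ over rational $c$ and $t$. Hence $\one(h_m<\cE)\eta=0$.
\end{proof}

\section{Optimal postselection overhead}

A local selective operation has Kraus operators $B_j\in\cA(\cD_R)$ with $\sum_jB_j^*B_j\le I$. On the vacuum, its success probability and its fidelity with the target are
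\begin{equation}
p=\sum_j\|B_j\Omega\|^2\quad\text{and}\quad\frac1p\sum_j|\langle\xi_L,B_j\Omega\rangle|^2.
\end{equation}
The output may be mixed. For $0<F<1$, let $p_L(F)$ be the supremum of $p$ over all such operations with fidelity at least $F$.

\begin{corollary}[Optimal overhead]
\label{cor:overhead}
Suppose that $\cE_1,\cE_2>0$ satisfy
\begin{equation}
\Prob_\xi[h_M\le\cE_1]<F<\Prob_\xi[h_m<\cE_2].
\end{equation}
Then, for all sufficiently large $L$,
\begin{equation}
e^{-\pi\cE_2L^2/R}\le p_L(F)\le e^{-\pi\cE_1L^2/R}.
\end{equation}
\end{corollary}

\begin{proof}
Suppose that along a sequence $L\to\infty$ there are operations with fidelity at least $F$ and $p\ge\Gamma_L(\cE_1)^{-2}$. Put $a_j=\langle\xi_L,B_j\Omega\rangle$ and
\begin{equation}
A_L=\Big(p\sum_j|a_j|^2\Big)^{-1/2}\sum_j\bar a_jB_j.
\end{equation}
Cauchy--Schwarz gives $\|A_L\|\le p^{-1/2}\le\Gamma_L(\cE_1)$ and $\|A_L\Omega\|\le1$. Also $\langle\xi_L,A_L\Omega\rangle\ge\sqrt F$. A weak limit point $\zeta$ of $e^{iLP_1}A_L\Omega$ then has $\|\zeta\|\le1$ and $\langle\xi,\zeta\rangle\ge\sqrt F$. Proposition~\ref{prop:reach} implies $F\le\Prob_\xi[h_M\le\cE_1]$, a contradiction.

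For the other inequality, pick $\cE<\cE_2$ with $F<\Prob_\xi[h_m<\cE]$. For large $L$, Eq.~\eqref{eq:upper} supplies $A$ with $\|A\|\le\Gamma_L(\cE)$ and $\|A\Omega-\xi_L\|^2\le1-F$. The single Kraus operator $A/\|A\|$ has fidelity at least $F$. Its success probability is at least $(1-\sqrt{1-F})^2\,\Gamma_L(\cE)^{-2}$, which eventually exceeds $\Gamma_L(\cE_2)^{-2}$.
\end{proof}

With Eq.~\eqref{eq:sandwich} this proves Eq.~\eqref{eq:summary}. For a target with $E_1>0$, accepting a small fixed fidelity does not remove the quadratic exponent.

The same results locate the target in the spectrum of the diamond's own modular Hamiltonian $K_R=-\log\Delta_R$.

\begin{corollary}[Modular energy of a distant state]
\label{cor:tail}
Equations~\eqref{eq:lower} and \eqref{eq:upper} remain true when $\delta_L(\cE)^2$ is replaced by $\Prob_{\xi_L}[K_R<-\pi\cE L^2/R]$.
\end{corollary}

\begin{proof}
Let $\Pi_L=\one(K_R\ge-\pi\cE L^2/R)$. The probability in question is $\|\xi_L-\Pi_L\xi_L\|^2$, and $\|\Delta_R^{1/2}\Pi_L\xi_L\|\le\Gamma_L(\cE)$. Since $\cA(\cD_R)\Omega$ is a core for $\Delta_R^{1/2}$, there are $A_L$ with $\|A_L\Omega-\Pi_L\xi_L\|\to0$ and $\|A_L^*\Omega\|\le2\Gamma_L(\cE)$. The proof of Eq.~\eqref{eq:lower} applies to them.

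Conversely, $\|(I-\Pi_L)A\Omega\|\le\|A\|/\Gamma_L(\cE)$ by the first inequality in Eq.~\eqref{eq:old}. Hence $\|(I-\Pi_L)\xi_L\|\le\delta_L(\cE')+o(1)$ for $0<\cE'<\cE$. Apply Eq.~\eqref{eq:upper} and let $\cE'\uparrow\cE$.
\end{proof}

This is a converse to the obstruction of Ref.~\cite{source}. For distant targets, the distribution of negative modular energy fixes the leading exponent of the cost within a factor of two. In the two cases below it fixes that exponent exactly.

\section{Exact realizations}

For an observable $h$, call $\cE_F$ its $F$-quantile in $\xi$ if $\Prob_\xi[h\le\cE]<F$ for all $\cE<\cE_F$ and $\Prob_\xi[h<\cE]>F$ for all $\cE>\cE_F$. Such a number exists for all but countably many $F\in(0,1)$.

\subsection{Lightest particles}

Suppose $M\xi=m\xi$, so that $\xi$ describes one particle of the lowest mass in the vacuum sector. The theory may be interacting, and $m$ may vanish. Then $h_M$ and $h_m$ have the same distribution in $\xi$, and Corollary~\ref{cor:overhead} gives
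\begin{equation}
\lim_{L\to\infty}\frac{-\log p_L(F)}{L^2}=\frac{\pi\cE_F}{R},
\label{eq:exact}
\end{equation}
where $\cE_F$ is the $F$-quantile of $h_m$. The exponent depends on the particle only through its mass and momentum distribution.

Equation~\eqref{eq:h} is elementary in three cases. On the mass shell,
\begin{equation}
h_m=\begin{cases}
E,&m=0,\\
E^2/(E+m),&\bm p\parallel\bm e_1,\\
(E+|\bm p|)/2,&\bm p\perp\bm e_1.
\end{cases}
\end{equation}
In every direction $E/2\le h_m\le(E+|\bm p|)/2$, as one sees by dropping $p_1$ in Eq.~\eqref{eq:h}. A massless particle of energy close to $E$ therefore has $-\log p_L\simeq\pi EL^2/R$, and a slow massive particle has $-\log p_L\simeq\pi mL^2/2R$. Free fields supply such states, so neither constant in Eq.~\eqref{eq:summary} can be improved.

\subsection{Conformal theories}

Suppose the net is covariant under a continuous unitary representation of the covering of the conformal group that extends $U$ and fixes $\Omega$. The modular group of $\cD_R$ is then the conformal flow preserving the diamond~\cite{hl,bgl}. As an element of the represented Lie algebra, its generator is
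\begin{equation}
K_R=\pi RH-\frac\pi R\,\mathcal K,
\label{eq:cft}
\end{equation}
where $\mathcal K$ generates timelike special conformal transformations. When a stress tensor exists, $\mathcal K=\int d^dx\,\bm x^2T_{00}$ over all of space. The part of Eq.~\eqref{eq:cft} inside the ball is the formula of Ref.~\cite{chm} quoted in Ref.~\cite{source}. The exterior part, where the weight is negative, is the one that matters for a distant target.

\begin{proposition}[Conformal cost]
In a conformal theory, Theorem~\ref{thm:main} and Corollaries~\ref{cor:overhead} and \ref{cor:tail} hold with both $h_M$ and $h_m$ replaced by $H$. In particular, Eq.~\eqref{eq:exact} holds for every $\xi$, with $\cE_F$ the $F$-quantile of the energy.
\end{proposition}

\begin{proof}
Since $h_m\le H$, we only need Proposition~\ref{prop:reach} with $H$ in place of $h_M$. In the Lie algebra, $e^{iLP_1}\mathcal Ke^{-iLP_1}=\mathcal K+2LK+L^2H$. By strong continuity of the representation, the unitary groups generated by
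\begin{equation}
Z_L=-\frac{R}{\pi L^2}\,e^{iLP_1}K_Re^{-iLP_1}-\cE
\end{equation}
converge strongly to the group generated by $H-\cE$. Also $\|e^{\pi L^2Z_L/2R}\zeta_L\|=\|A_L^*\Omega\|/\Gamma_L(\cE)\le C$. The argument of Eq.~\eqref{eq:limit} gives $\one(H>\cE)\zeta=0$.
\end{proof}

\section{Comparison with superoscillatory preparation}

The closest earlier result is that of Ber, Kenneth, and Reznik~\cite{bkr}, extended to nonrelativistic fields in Ref.~\cite{bz}. They couple spins to a free field for a time $t_0$, using superoscillatory switching functions with frequency cutoff $\omega_c$. First-order perturbation theory then leads to the estimate $p\sim\exp(-\omega_cL^2/t_0)$. The scaling with energy times distance squared is theirs. It is an order-of-magnitude estimate for one protocol, and it leaves room for a cheaper one. Corollary~\ref{cor:overhead} proves that no local operation improves on this scaling and that every theory satisfying our assumptions achieves it. Equation~\eqref{eq:exact} supplies the optimal coefficient in the two cases above.

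Other quantitative work treats different regimes. Falcone and Conti~\cite{fc} construct approximants for free coherent states from operators in an unbounded region. Duell~\cite{duell} uses a bound on the growth of $\|A\|$, as the error tends to zero at a fixed target, as a hypothesis for scattering theory.

One could also try to evaluate Eq.~\eqref{eq:old} directly outside conformal theories. For free massive fields there are bounds on the modular Hamiltonian of a diamond~\cite{hlm}, and Arias and Fondevila~\cite{af} have given a spectral construction on an interval in $1+1$ dimensions. These results concern excitations inside the region. Corollary~\ref{cor:tail} describes the far exterior, and it applies to interacting theories as well.

\section{Conclusion}

The logarithm of the cost of preparing a distant state from a bounded region grows as the square of the distance. Locality and the spectrum condition force this growth, and the Reeh--Schlieder property ensures that it suffices. The coefficient is known within a factor of two for every target, and exactly for lightest particles and in conformal theories.

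Two questions remain open. For heavier or multiparticle targets in a nonconformal theory, we have not determined where the exponent lies between $h_M$ and $h_m$. Also, while Proposition~\ref{prop:twowedge} and Corollary~\ref{cor:quadratic} hold at every distance, the sufficiency proof is asymptotic at fixed target, radius, and fidelity. It gives neither an explicit operator nor a rate of convergence.

\begin{thebibliography}{99}

\bibitem{haag}
R.~Haag, \emph{Local Quantum Physics}, 2nd ed. (Springer, Berlin, 1996).

\bibitem{rs}
H.~Reeh and S.~Schlieder, Nuovo Cimento \textbf{22}, 1051 (1961).

\bibitem{hs}
R.~Haag and J.~A. Swieca, Commun. Math. Phys. \textbf{1}, 308 (1965).

\bibitem{verch}
R.~Verch, \emph{Vacuum fluctuations, geometric modular action and relativistic quantum information theory}, arXiv:gr-qc/0512053.

\bibitem{source}
J.~Blanco-Romero and F.~Almenares Mendoza, \emph{Modular lower bounds on Reeh--Schlieder state preparation}, arXiv:2605.18640.

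\bibitem{bkr}
R.~Ber, O.~Kenneth, and B.~Reznik, Phys. Rev. A \textbf{91}, 052312 (2015), arXiv:1405.0063.

\bibitem{borchers}
H.-J. Borchers, Commun. Math. Phys. \textbf{143}, 315 (1992).

\bibitem{bw}
J.~J. Bisognano and E.~H. Wichmann, J. Math. Phys. \textbf{17}, 303 (1976).

\bibitem{lw}
R.~Longo and E.~Witten, Commun. Math. Phys. \textbf{303}, 213 (2011).

\bibitem{duren}
P.~L. Duren, \emph{Theory of $H^p$ Spaces} (Academic Press, New York, 1970).

\bibitem{longo}
R.~Longo, \emph{A Bekenstein-type bound in QFT}, arXiv:2409.14408.

\bibitem{reedsimon}
M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis} (Academic Press, New York, 1980).

\bibitem{robbiano}
L.~Robbiano, Asymptotic Anal. \textbf{10}, 95 (1995).

\bibitem{ll}
C.~Laurent and M.~L\'eautaud, J. Eur. Math. Soc. \textbf{21}, 957 (2019).

\bibitem{hl}
P.~D. Hislop and R.~Longo, Commun. Math. Phys. \textbf{84}, 71 (1982).

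\bibitem{bgl}
R.~Brunetti, D.~Guido, and R.~Longo, Commun. Math. Phys. \textbf{156}, 201 (1993).

\bibitem{chm}
H.~Casini, M.~Huerta, and R.~C. Myers, J. High Energy Phys. \textbf{05} (2011) 036.

\bibitem{bz}
R.~Ber and E.~Zohar, Found. Phys. \textbf{46}, 804 (2016), arXiv:1501.01407.

\bibitem{fc}
R.~Falcone and C.~Conti, \emph{Reeh--Schlieder approximation for coherent states}, arXiv:2509.09021.

\bibitem{duell}
M.~Duell, \emph{Strengthened Reeh--Schlieder property and scattering in quantum field theories without mass gaps}, arXiv:1603.07512.

\bibitem{hlm}
S.~Hollands, R.~Longo, and G.~Morsella, \emph{Bekenstein's bound for wave packets}, arXiv:2602.03606.

\bibitem{af}
R.~E. Arias and D.~Fondevila, \emph{Modular Hamiltonian and modular flow of a massive scalar in an interval}, arXiv:2611.21739.

\end{thebibliography}

\end{document}
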